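\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}[1]{\mathrm{tr}\{#1\}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lmax}{L_{\mathrm{max}}}
\newcommand{\STEP}[2]{\par\smallskip\noindent\textbf{#1}\ #2}

\begin{document}

\title{Optimal error intervals for properties of the quantum state
in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal error interval for a property of the quantum state is the smallest
range of values with a prescribed credibility.
Li \textit{et al.}\ [Phys.\ Rev.\ A \textbf{94}, 062112 (2016)] identified these
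intervals as level sets of a marginal likelihood and proposed an iterative
Monte Carlo method for finding them, with no bound on the effort required.
We give algorithms with proven accuracy and running time.
For the prior induced by the flat measure on the state space, near-optimal
intervals for the fidelity with any target, the purity, the entropy, and
Bell-type quantities are found in time polynomial in the dimension, the amount
of data, and the inverse accuracy.
This holds for all measurements and all data.
It extends to every efficiently computable convex or concave property, given a
table of polynomial length that depends on neither the measurement nor the
observed outcomes.
For expectation values we also obtain the marginal likelihood with uniform
relative accuracy.
For the purity that task is NP-hard: one cannot even tell efficiently whether
the marginal likelihood is concentrated near zero or near one, unless P\,=\,NP.
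\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Tomographic data are often taken for the sake of a single number, such as a
fidelity, a purity, or the strength of a Bell violation, and this number needs
an error bar.
Building on the optimal error regions of Shang \textit{et al.}\ \cite{Shang}
and on Evans's relative-belief inference \cite{Evans}, Li, Shang, Ng, and
Englert \cite{Li} determined the best Bayesian error bar.
Among all ranges of values $F$ with a given posterior content (credibility),
the one with the least prior content (size) is a level set of the marginal
likelihood $L(D|F)$ for the data $D$.
It is called the smallest credible interval (SCI).

The difficulty lies in computing it.
The marginal likelihood is a ratio of two high-dimensional integrals, and the
values of interest tend to lie far out in the tail of the prior.
In dimension $d$, for example, the states whose squared fidelity with a pure
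target exceeds $\frac12$ fill only a fraction $2^{-d^2(1-o(1))}$ of the state
space.
Reference~\cite{Li} meets this difficulty by repeated sampling, curve fitting,
and reweighting.
The method does well for two qubits and has a built-in consistency check, but
it comes with neither a convergence proof nor a bound on the running time.

Later work has improved the sampling.
Oh, Teo, and Jeong \cite{Oh} use hit-and-run walks for the size and credibility
of \emph{state} regions, and estimate the cost for large data sets and model
geometries; fast posterior samplers are also available \cite{Lukens}.
Methods with coverage guarantees \cite{Faist,Seshadri,Aditi} produce confidence
or prediction intervals, which are different objects.
The rigorous complexity results closest to our problem are negative.
Suess \textit{et al.}\ \cite{Suess} proved that optimal error regions for the
state are NP-hard to compute, and left open whether efficient approximations
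exist.
Meiburg \cite{Meiburg} proved hardness of approximation for tomography
restricted to pure states.

Here we answer the approximation question for error intervals, with the flat
measure on the state space as the reference prior.
Reference~\cite{Li} employs two priors for $F$, the induced one and the flat
one, and they turn out to behave very differently.
With the induced prior, the SCI of \emph{every} convex or concave property can
be approximated in polynomial time from a data-independent table
(Theorem~\ref{th:convex}).
For expectation values, the fidelity, the purity, the entropy, and the
optimized Clauser-Horne-Shimony-Holt (CHSH) quantity, the table itself is
computed in polynomial time, with no sampling or fitting
(Theorem~\ref{th:examples}).
With the flat prior, expectation values remain tractable
(Theorem~\ref{th:linear}), but for the purity even the crudest approximation is
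NP-hard (Theorem~\ref{th:hard}).
Unlike in Ref.~\cite{Meiburg}, the reference prior here has full support and
the posterior for the state is easy to sample.
To our knowledge, these are the first running-time guarantees and the first
inapproximability result for optimal error intervals.

We fix the notation in Sec.~\ref{sec:stage} and derive the basic inequalities
in Sec.~\ref{sec:bounds}.
The algorithm is the subject of Sec.~\ref{sec:alg}, and it is applied to
specific properties in Sec.~\ref{sec:ex}.
Section~\ref{sec:free} deals with the flat prior, and we end with a summary.
Three appendixes supply the longer calculations.

\section{Setting the stage}\label{sec:stage}
The states in dimension $d\geq2$ form a convex body $\cR_0$ of dimension
$m=d^2-1$.
Our reference prior is the normalized flat (Hilbert--Schmidt) measure $\mu$ on
$\cR_0$.
For a tomographically complete measurement, this is the primitive prior of
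Ref.~\cite{Li}.
A probability-operator measurement (POM) with nonzero outcomes
$\Pi_1,\dots,\Pi_K$ and counts $n_1,\dots,n_K$, $N$ in total, has the
likelihood
\begin{equation}
 L(D|\rho)=\prod_{k}\tr{\Pi_k\rho}^{n_k}\,.
\end{equation}
We write $\Lmax$ for its maximum, $L(D)$ for its $\mu$-average, and $\nu$ for
the posterior, $\D\nu=\D\mu\,L(D|\rho)/L(D)$.
Two abbreviations recur,
\begin{equation}
 M=m+N\,,\qquad \Omega=\e\,(N+1)^m\,.
\end{equation}

A property is a continuous function $f:\cR_0\to[0,1]$.
We call it \emph{convex} if it is a convex function with minimum $0$; concave
quantities are covered by reversing the scale.
We call it \emph{linear} if $f(\rho)=\ex{O}=\tr{O\rho}$ for an observable with
extreme eigenvalues $0$ and $1$.
Let $P_0(F)=\mu(f\leq F)$ and $P_D(F)=\nu(f\leq F)$, with left derivatives
$W_0(F)$ and $W_D(F)$.
The $F$-likelihood of Ref.~\cite{Li} is
\begin{equation}\label{eq:FL}
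 L(D|F)=L(D)\,\frac{W_D(F)}{W_0(F)}\,.
\end{equation}
For linear properties and for the purity, the iso-$F$ surfaces are pieces of
parallel planes or concentric spheres, and $L(D|F)$ is the surface average of
$L(D|\rho)$.

A set $\cI$ of values has the size $S(\cI)$ and the credibility $C(\cI)$ given
by
\begin{align}
 \text{induced prior:}\quad& S(\cI)=\mu(f\in\cI)\,,&&C(\cI)=\nu(f\in\cI)\,;\\
 \text{flat prior:}\quad& S(\cI)=|\cI|\,,&&
 C(\cI)=\frac1Z\int_{\cI}\D F\,L(D|F)\,,
\end{align}
where $|\cI|$ is the length and $Z=\int_0^1\D F\,L(D|F)$.
As in Ref.~\cite{Li}, an ``interval'' may consist of several pieces.
The plausible interval is the set where $L(D|F)$ exceeds its prior average,
which is $L(D)$ or $Z$, respectively.
Let $s^*(c)$ be the infimum of $S$ over all Borel sets with $C\geq c$, that is,
the size of the SCI.
For $0<c\leq1-\epsilon$, we call $\cI$ \emph{$\epsilon$-optimal} if
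\begin{equation}\label{eq:opt}
 C(\cI)\geq c\qquad\text{and}\qquad S(\cI)\leq(1+\epsilon)\,s^*(c+\epsilon)\,.
\end{equation}
The requested credibility is thus met in full, and the error in the size is a
relative one, however small the size may be.

We rely on the following result of Lov\'asz and Vempala \cite{LV}.
\STEP{LV}{Let a convex body in $\mathbb{R}^m$ be given by a membership test,
together with an inscribed ball of radius $r$ and an enclosing ball of radius
$R$.
Let $g$ be a log-concave function on the body that can be evaluated and obeys
$g\geq\e^{-\Lambda}\max g$ on the inscribed ball.
Then one can sample from the density $\propto g$ with total-variation error
$\delta$, and find $\int g$ within a factor $\e^{\pm\epsilon}$ with probability
$1-\delta$, in time polynomial in $m$, $\log(R/r)$, $\Lambda$, $1/\epsilon$,
and $\log(1/\delta)$.}
\par\smallskip\noindent
The likelihood is log-concave, and
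\begin{equation}\label{eq:inner}
 \rho\geq x\id\quad\text{implies}\quad L(D|\rho)\geq x^N\Lmax\,.
\end{equation}
With the Hilbert--Schmidt ball of radius $1/(2d)$ around $\id/d$, then, LV lets
us sample $\nu$ in polynomial time.
This much is familiar from universal portfolios and their quantum version
\cite{KV,ZAK}.

Throughout, ``polynomial time'' means polynomial in $d$, $K$, $N$,
$1/\epsilon$, $\log(1/\delta)$, and the length of the input, where $\delta$ is
the permitted failure probability.
In the sampling steps we count arithmetic operations and function evaluations,
as is customary.
For the ill-conditioned calculations of Sec.~\ref{sec:ex} we count bits.

\section{Size and credibility for convex properties}\label{sec:bounds}
All our estimates start from shrinking the state space toward one of its
points, a device that Blum and Kalai used for the simplex \cite{BK}.

\begin{lemma}\label{lem:shrink}
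For any state $\sigma$, any region $\cR$, and $0<s\leq1$,
\begin{equation}\label{eq:shrink}
 \nu\bigl(s\cR+(1-s)\sigma\bigr)\geq s^M\nu(\cR)\,.
\end{equation}
Further, $\Lmax\leq\Omega L(D)$, and hence $\nu(\cR)\leq\Omega\,\mu(\cR)$.
\end{lemma}
\begin{proof}
The map $\rho\mapsto s\rho+(1-s)\sigma$ multiplies volumes by $s^m$ and each of
the $N$ factors of the likelihood by at least $s$.
This gives Eq.~\eqref{eq:shrink}.
Now take a maximum-likelihood state for $\sigma$, and $s=1/(N+1)$.
The image of $\cR_0$ has prior content $s^m$, and
$L(D|\rho)\geq(1-s)^N\Lmax\geq\Lmax/\e$ on it.
\end{proof}

\begin{lemma}\label{lem:convex}
For a convex property, $P_D$ is locally Lipschitz and $W_D/P_D$ is
nonincreasing on $F>0$.
For $0<F<1$,
\begin{equation}\label{eq:W}
 P_D(F)\geq F^M\,,\qquad
 1-P_D(F)\leq\frac{W_D(F)}{P_D(F)}\leq\frac MF\,.
\end{equation}
The same holds for $P_0$ and $W_0$, with $m$ in place of $M$.
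\end{lemma}
\begin{proof}
Shrinking toward a state with $f=0$ gives $P_D(sF)\geq s^MP_D(F)$.
At $F=1$ this is the first inequality, and the limit $s\to1$ gives the last
one.
The set $\{f\leq sF+(1-s)F'\}$ contains $s\{f\leq F\}+(1-s)\{f\leq F'\}$.
Since a log-concave density defines a log-concave measure \cite{Prekopa},
$\log P_D$ is concave on $F>0$.
It is therefore locally Lipschitz, and its derivative $W_D/P_D$ does not
increase.
Concavity also gives
$(1-F)W_D(F)/P_D(F)\geq\log P_D(1)-\log P_D(F)\geq1-P_D(F)$.
The prior is the case $N=0$.
\end{proof}

For a linear property, Lemma~\ref{lem:convex} applies to both $f$ and $1-f$, so
that almost everywhere
\begin{equation}\label{eq:lin}
 W_D(F)\leq M\min\Bigl\{\frac{P_D(F)}{F},\frac{1-P_D(F)}{1-F}\Bigr\}\leq M\,,
 \qquad W_0(F)\leq m\,.
\end{equation}
Suppose that a property obeys $f\geq\kappa(\ex{O}-a)^2$ for some linear property
$\ex{O}$ and numbers $a$ and $\kappa>0$.
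The density bound \eqref{eq:lin} for $\ex{O}$ then yields
\begin{equation}\label{eq:kappa}
 P_D(\tau)\leq2M\sqrt{\tau/\kappa}\,,\qquad
 \int\D\nu\,f\geq\frac{\kappa}{12M^2}\,.
\end{equation}
None of these bounds involves a gaussian approximation, and they hold equally
when the posterior is concentrated at the boundary of $\cR_0$.

\section{Numerical procedure for the induced prior}\label{sec:alg}
A convex property can vanish on a region of positive size, as entanglement
measures do.
We therefore treat all values in $[0,\tau]$ as a single value.
An interval is $\epsilon$-optimal \emph{with floor $\tau$} if
Eq.~\eqref{eq:opt} holds when the competing sets contain either all or none of
$[0,\tau]$.
The floor will disappear in the examples of Sec.~\ref{sec:ex}.

\begin{theorem}\label{th:convex}
For every convex property $f$, every $N$, and $0<\epsilon,\tau<\frac12$, there
is a table of $\mathrm{poly}(d,N,1/\epsilon,1/\tau)$ bits with the following
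use.
Given the table, any POM, any data with $N$ clicks, and any $c$, the algorithm
below returns with probability at least $1-\delta$ an interval that is
$\epsilon$-optimal with floor $\tau$ for the induced prior.
It runs in polynomial time, with polynomial dependence on $1/\tau$, and it
evaluates $f$ for only
\begin{equation}\label{eq:samples}
 N_{\mathrm{sample}}=O\Bigl(\frac{1}{\epsilon^{3}}\log\frac{M}{\epsilon\tau}
 +\frac{1}{\epsilon^{2}}\log\frac1\delta\Bigr)
\end{equation}
states.
\end{theorem}

\subsection{The table and the algorithm}
We set
\begin{equation}\label{eq:param}
 \eta=\frac{\epsilon}{32}\,,\quad V=\log\frac{M}{\tau\eta^2}\,,\quad
 n=\Bigl\lceil\frac{4M(V+\log\Omega+1)}{\tau\eta^2}\Bigr\rceil\,,\quad
 h=\frac{1-\tau}{n}\,,\quad \zeta=\frac{\eta^2}{(n+1)\Omega}\,.
\end{equation}
The bins are $J_0=[0,\tau]$ and $J_j=(\tau+(j-1)h,\tau+jh]$ for $j=1,\dots,n$.
Let $J_j^+$ be $J_j$ extended by $\eta h$ at both ends.
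The \emph{table} is any list of numbers $t_0,\dots,t_n$ with
\begin{equation}\label{eq:table}
 S(J_j)<t_j\leq S(J_j^+)+\zeta\,.
\end{equation}
It needs $O(\log(1/\zeta))$ bits per entry and makes no reference to the POM or
the observed outcomes.
With $k=\lceil(V+2)/\eta\rceil$, the algorithm has four steps.
\STEP{S1}{Draw $N_{\mathrm{sample}}$ independent states from the posterior and
record the relative frequencies of their $f$ values in the bins.}
\STEP{S2}{Mark the bins $J_j$, $j\geq1$, in which the cumulative frequency first
reaches one of $1/k,2/k,\dots,1$.
The unmarked bins with $j\geq1$ form at most $k+1$ runs of consecutive bins.
Replace the frequencies within each run by their average.
Call the results $\hat c_0,\dots,\hat c_n$.}
\STEP{S3}{Collect bins with $j\geq1$ in order of decreasing $\hat c_j/t_j$ until
the sum of the collected $\hat c_j$ reaches $c+9\eta$.
Do this twice, starting once from the empty set and once from $J_0$.}
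\STEP{S4}{Of the attempts that reach this target, return the one with the smaller
sum of $t_j$.}
\par\smallskip\noindent
Step S2 follows the histogram methods for shape-constrained densities
\cite{Birge,CDSS}.
We show in Appendix~\ref{app:hist} that, with probability at least $1-\delta$,
\begin{equation}\label{eq:hist}
 \sum_{j=0}^n\bigl|\hat c_j-C(J_j)\bigr|\leq9\eta\,.
\end{equation}
From here on we assume Eq.~\eqref{eq:hist}.
The attempt that starts from $J_0$ always reaches the target, and the returned
interval has credibility at least $c$.
It remains to bound its size.

\subsection{Most bins are good}\label{sec:good}
Let $B=\{F\geq\tau:\eta\leq P_D(F)\leq1-\eta\}$.
This is a closed interval or empty, and $(\tau,1]\setminus B$ has credibility at
most $2\eta$.
By Lemma~\ref{lem:convex}, $\log W_D=\log P_D+\log(W_D/P_D)$ is a sum of two
monotonic functions, with $P_D\in[\eta,1]$ and $W_D/P_D\in[\eta,M/\tau]$ on $B$.
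Its total variation on $B$ is thus at most $V$.
By Lemma~\ref{lem:shrink}, both $P_0$ and $1-P_0$ are at least $\eta/\Omega$ on
$B$.
The same argument then bounds the variation of $\log W_0$ on $B$ by
$V+2\log\Omega$.

Call a bin with $j\geq1$ \emph{good} if $J_j^+\subseteq B$ and both $\log W_0$
and $\log W_D$ oscillate by at most $\eta$ on $J_j^+$.
No point lies in more than two of the $J_j^+$.
Therefore, the number of bad bins that meet $B$ is at most
\begin{equation}
 4+\frac{2(2V+2\log\Omega)}{\eta}\leq\frac{4(V+\log\Omega+1)}{\eta}\,,
\end{equation}
where the first term counts those at the end points of $B$.
Equation~\eqref{eq:W} gives
\begin{equation}\label{eq:binmass}
 C(J_j)\leq\frac{Mh}{\tau}\leq\frac{\eta^2}{4(V+\log\Omega+1)}
 \qquad\text{for }j\geq1\,.
\end{equation}
The bad bins, including those that miss $B$, therefore have total credibility
at most $3\eta$.

\subsection{Comparison with an arbitrary set}
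Let $\cI$ be any Borel set with $C(\cI)\geq c+\epsilon$ that contains all or
none of $J_0$, and put $x_0=1$ or $x_0=0$ accordingly.
Put $x_j=|\cI\cap J_j|/h$ for good bins and $x_j=0$ for bad ones.
For a good bin,
\begin{equation}\label{eq:good}
 x_jC(J_j)\geq\e^{-\eta}C(\cI\cap J_j)\,,\qquad
 x_jS(J_j^+)\leq(1+2\eta)\,\e^{\eta}S(\cI\cap J_j)\,.
\end{equation}
Both inequalities hold for $j=0$ as well, because Eq.~\eqref{eq:W} implies
$P_0(\tau+\eta h)\leq(1+\eta h/\tau)^mP_0(\tau)\leq\e^\eta P_0(\tau)$.
Lemma~\ref{lem:shrink} gives $S(\cI)\geq\eta/\Omega$, so that
$(n+1)\zeta\leq\eta S(\cI)$.
Upon summing over the bins and using Eqs.~\eqref{eq:table} and \eqref{eq:hist},
we find
\begin{align}
 \sum_jx_j\hat c_j&\geq\e^{-\eta}\bigl(C(\cI)-3\eta\bigr)-9\eta
  \geq c+\epsilon-13\eta=c+19\eta\,,\label{eq:xc}\\
 \sum_jx_jt_j&\leq\bigl[(1+2\eta)\e^\eta+\eta\bigr]S(\cI)
  \leq(1+\epsilon)S(\cI)\,.\label{eq:xt}
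\end{align}

Consider the attempt in step S3 that treats $J_0$ as $\cI$ does.
It reaches its target by Eq.~\eqref{eq:xc}.
Let $y_j\in\{0,1\}$ indicate its bins, so that $y_0=x_0$.
We claim that $\sum_jy_jt_j\leq\sum_jx_jt_j$.
This is clear if no bin with $j\geq1$ was collected.
Otherwise, let $\lambda>0$ be the ratio $\hat c_j/t_j$ of the last bin
collected.
That bin has $\hat c_j\leq10\eta$ by Eqs.~\eqref{eq:hist} and
\eqref{eq:binmass}, and so $\sum_jy_j\hat c_j\leq c+19\eta$.
Every product $(y_j-x_j)(\hat c_j-\lambda t_j)$ is nonnegative, whence
\begin{equation}
 \lambda\sum_j(y_j-x_j)t_j\leq\sum_j(y_j-x_j)\hat c_j\leq0\,,
\end{equation}
as claimed.
The size of the returned interval is at most its sum of $t_j$, hence at most
$(1+\epsilon)S(\cI)$ by Eq.~\eqref{eq:xt}.
This proves Theorem~\ref{th:convex}.

The same run gives the $F$-likelihood wherever the posterior has weight.
The bins with $S(J_j)<\zeta/\eta$ have total credibility at most $\eta$ by
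Lemma~\ref{lem:shrink}.
Those with $|\hat c_j-C(J_j)|>\sqrt\eta\,C(J_j)$ have at most $9\sqrt\eta$ by
Eq.~\eqref{eq:hist}.
On every other good bin, $\hat c_j/t_j$ equals $L(D|F)/L(D)$ within a factor
$1+O(\sqrt\epsilon)$.
Comparing this ratio with $1$ locates the plausible interval to that accuracy.

\section{Examples: Fidelity, purity, entropy, and CHSH quantities}\label{sec:ex}
We now construct the table for the following convex properties:
\begin{enumerate}
\item[(a)] any linear property, such as the rescaled CHSH quantity for fixed
 settings;
\item[(b)] $\frac1r\sum_{i=1}^r\ex{O_i}^2$ for traceless observables of unit
 norm, with $r$ fixed; the optimized CHSH quantity of Ref.~\cite{Li} is four
 times the square root of such a property, with $r=4$;
\item[(c)] the normalized purity $\gamma=(d\,\tr{\rho^2}-1)/(d-1)$;
\item[(d)] $1-H/\log d$, with the entropy $H=-\tr{\rho\log\rho}$;
\item[(e)] $1-\phi$, with the fidelity $\phi=\|\sqrt\rho\sqrt\sigma\|_1$ for any
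 target $\sigma$, pure or mixed.
\end{enumerate}
For the induced prior, a strictly monotonic change of scale affects neither
size nor credibility, so these normalizations are immaterial.

\begin{theorem}\label{th:examples}
For each of the properties (a)--(e), any POM, and any data, an
$\epsilon$-optimal interval for the induced prior can be computed in polynomial
time with probability at least $1-\delta$.
No floor and no precomputed table are needed.
\end{theorem}
\begin{proof}
Each property obeys $f\geq\kappa(\ex{O}-a)^2$ for a linear property $\ex{O}$.
We have $\kappa=1$ for (a) and $\kappa=1/r$ for (b).
For the others, take a diagonal element $\ex{O}=\rho_{11}$.
Then $\gamma\geq(\rho_{11}-1/d)^2$.
Pinsker's inequality gives $\log d-H\geq2(\rho_{11}-1/d)^2$, and the
Fuchs--van de Graaf inequality gives
$1-\phi\geq\frac12(\rho_{11}-\sigma_{11})^2$.
For $\tau=\kappa(\epsilon/4M)^2$, Eq.~\eqref{eq:kappa} says that $[0,\tau]$ has
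credibility at most $\epsilon/2$.
We may remove it from any competing set, and so it is enough to apply
Theorem~\ref{th:convex} with this floor and accuracy $\epsilon/2$.

For the table, put $\xi=\zeta/5$ and $\ell=\lceil2(\eta h)^{-2}\log(2/\xi)\rceil$,
which is polynomially bounded.
Consider the Bernstein polynomial
\begin{equation}
 b_j(x)=\sum_{i}\binom{\ell}{i}x^i(1-x)^{\ell-i}\,,
\end{equation}
where the sum is over those $i$ for which $i/\ell$ is within $\eta h/2$ of
$J_j$.
On $[0,1]$ we have $0\leq b_j\leq1$.
Hoeffding's inequality gives $b_j\geq1-\xi$ on $J_j$, and $b_j\leq\xi$ outside
$J_j^+$.
Thus
\begin{equation}
 S(J_j)-\xi\leq\int\D\mu\,b_j(f)\leq S(J_j^+)+\xi\,.
\end{equation}
If we evaluate the integral within $\pm\xi$ and add $3\xi$, we get a $t_j$ that
satisfies Eq.~\eqref{eq:table}.
The absolute values of the coefficients of $b_j$ sum to at most $3^\ell$.
It is therefore enough to know the prior moments $\int\D\mu\,f^i$ for
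$i\leq\ell$ within $3^{-\ell}\xi$, that is, to polynomially many bits.
Appendix~\ref{app:mom} computes them in deterministic polynomial time.
\end{proof}

The exponentially small sizes mentioned in Sec.~\ref{sec:intro} cost extra
digits here, whereas direct sampling of the prior would need exponentially many
states.

\section{Changing the prior}\label{sec:free}
Once $L(D|F)$ is known for all $F$, the prior for $F$ can be chosen freely
\cite{Li}.
This asks for more than Sec.~\ref{sec:alg} provides, because the flat prior can
favor values that a sample from $\nu$ practically never visits.

\subsection{Linear properties}
\begin{theorem}\label{th:linear}
For a linear property, any POM, any data, and $0<\tau<\frac12$, one can compute
a step function $\widehat L$ such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:unif}
 \e^{-\epsilon}\leq\widehat L(F)/L(D|F)\leq\e^{\epsilon}
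 \qquad\text{for all }\tau\leq F\leq1-\tau\,.
\end{equation}
This takes polynomial time, with polynomial dependence on $\log(1/\tau)$.
An $\epsilon$-optimal interval for the flat prior can also be computed in
polynomial time.
\end{theorem}
\begin{proof}
Let $I(F)$ be the integral of $L(D|\rho)$ over the slice $f=F$, and let $F'<F$.
Shrinking toward an eigenstate with $f=0$, or one with $f=1$, maps slices into
slices and gives
\begin{equation}
 I(F')\geq\Bigl(\frac{F'}{F}\Bigr)^{M}I(F)\,,\qquad
 I(F)\geq\Bigl(\frac{1-F}{1-F'}\Bigr)^{M}I(F')\,.
\end{equation}
So $\log I$ is $M$-Lipschitz in the variable $\log[F/(1-F)]$.
The same is true for the volume of the slice, and $\log L(D|F)$ is
$2M$-Lipschitz.
It is thus enough to find both integrals within factors $\e^{\pm\epsilon/4}$ on
a grid of spacing $\epsilon/(4M)$ in this variable.
The grid has $O(M\epsilon^{-1}\log(1/\tau))$ points.

For $\tau\leq F\leq1-\tau$, the slice contains a state $\tau\id/d+(1-\tau)\rho'$,
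with $\rho'$ a suitable mixture of the two eigenstates.
The ball of radius $\tau/(2d)$ around it in the slice consists of states with
$\rho\geq\tau\id/(2d)$.
In view of Eq.~\eqref{eq:inner}, LV applies.
A union bound over the grid gives Eq.~\eqref{eq:unif}.

For the flat prior, Eq.~\eqref{eq:lin} and Lemma~\ref{lem:shrink} give
$Z\geq L(D)/m\geq\Lmax/(m\Omega)$.
Use Eq.~\eqref{eq:unif} with accuracy $\epsilon'=\epsilon/8$ and
$\tau=\epsilon'/(m\Omega)$, and set $\widehat L=0$ on the two end pieces, whose
joint credibility is at most $2\epsilon'$.
After normalization, $\widehat L$ gives the credibility of every set within
$1-\e^{-2\epsilon'}(1-2\epsilon')\leq\epsilon/2$.
The shortest set with estimated credibility $c+\epsilon/2$, found by sorting the
steps of $\widehat L$, is therefore $\epsilon$-optimal.
\end{proof}

\subsection{The purity}
There is no such result for the normalized purity $\gamma$, whose values we
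denote by $\Gamma$.

\begin{theorem}\label{th:hard}
Fix $0<\beta\leq\frac13$.
Given a tomographically complete POM and data with $N\leq d^{12}$, it is NP-hard
to distinguish between the two cases
\begin{align}
 \text{\rm(high)}\quad&L(D|\Gamma)\leq d^{-d^2}Z
   \quad\text{for all }\Gamma\leq1-\beta\,,\\
 \text{\rm(low)}\quad&L(D|\Gamma)\leq d^{-d^2}Z
   \quad\text{for all }\Gamma\geq\beta\,.
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:hard}.
The data encode a graph in such a way that a large independent set yields a
pure state of maximal likelihood.
If there is no such set, all states of high likelihood are very mixed.
Half of the Hilbert space is observed to be empty, and this makes a consistent
pure state, if there is one, dominate the $\Gamma$-likelihood.

Write $E=(1-\beta,1]$ in the high case and $E=[0,\beta)$ in the low case.
The maximum of $L(D|\Gamma)$ lies in $E$.
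So does the plausible interval for the flat prior, and $E$ has credibility at
least $1-d^{-d^2}$.
Hence it is NP-hard to find the maximum-likelihood purity of Ref.~\cite{Li}
within any fixed error less than $\frac12$, although the guess $\Gamma=\frac12$
achieves error $\frac12$.
It is also NP-hard to find a connected interval of length at most $0.99$ with
flat-prior credibility at least $0.01$: for $\beta=0.005$, it would meet $E$ and
miss the other end.

Intervals with several pieces do not help.
Lemma~\ref{lem:convex} gives $W_0(\Gamma)\leq m/\Gamma$.
With Eqs.~\eqref{eq:FL} and \eqref{eq:kappa} and Lemma~\ref{lem:shrink}, we have
for any data
\begin{equation}\label{eq:Z}
 Z\geq\frac{L(D)}{m}\int\D\nu\,\gamma\geq\frac{\Lmax}{12M^3\Omega}\,.
\end{equation}
Therefore $s^*(\frac14)\geq\e^{-G}$ with $G=\log(48M^3\Omega)$.
Put $w=\lceil8G\rceil$ and $\epsilon=1/(4w)$, and suppose we have
$\epsilon$-optimal intervals $\cI_i$ for $c_i=\frac14+(2i-1)\epsilon$,
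$i=1,\dots,w$.
The ratios $s^*(c_i+\epsilon)/s^*(c_i-\epsilon)$ are at least $1$ and their
product is at most $\e^G$, so fewer than half of them exceed $\frac32$.
For every other $i$, and $d$ so large that $d^{-d^2}\leq\epsilon$,
\begin{equation}
 |\cI_i|\leq\tfrac32(1+\epsilon)\,s^*(c_i-\epsilon)<2\,|\cI_i\cap E|\,,
\end{equation}
because $\cI_i\cap E$ has credibility at least $c_i-\epsilon$.
Most of the $\cI_i$ thus have most of their length in $E$, which tells us the
case.

It follows that Theorem~\ref{th:examples} fails for the purity with the flat
prior unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
A table of polynomial length that depends only on $d$, $N$, and $\epsilon$
cannot rescue it unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
There is no conflict with the result for the induced prior, since an
$\epsilon$-optimal interval may omit a peak of $L(D|\Gamma)$ that has negligible
credibility.

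\section{Summary and outlook}
With the induced prior, near-optimal error intervals for convex and concave
properties follow from one posterior sample and one reusable table.
The number of sampled states grows only logarithmically with $d$ and $N$, and
for the most common properties the table is obtained from moments.
The full $F$-likelihood, which the iteration of Ref.~\cite{Li} aims at, is
efficiently computable for expectation values.
For the purity, no method is efficient for all data unless
$\mathrm{NP}\subseteq\mathrm{BPP}$.

Our running times are polynomial in the dimension, not in the number of qubits.
Their degrees are high and have not been optimized, and we report no numerical
tests.
The hardness result concerns the worst case and says nothing about any
particular standard POM.
Three questions remain open: whether the table can be computed efficiently for
the negativity, whether the flat prior is tractable for the properties (b),
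(d), and (e), and what happens for the Jeffreys reference prior, which is not
log-concave.

\appendix
\section{Accuracy of the histogram}\label{app:hist}
We run LV with total-variation error $\delta/(2N_{\mathrm{sample}})$ per state.
Except with probability $\delta/2$, the sample may then be treated as exact.
Let $\widehat C$ denote its relative frequencies.
Unions of at most $2k+2$ intervals have Vapnik--Chervonenkis dimension $O(k)$.
By the uniform convergence theorem \cite{Talagrand}, a sample of size
$O\bigl((k+\log(1/\delta))/\eta^2\bigr)$, which is Eq.~\eqref{eq:samples},
ensures $|\widehat C-C|\leq\eta/2$ for all such unions, except with probability
$\delta/2$.

The bin $J_0$, the marked bins, and the runs of step S2 partition $[0,1]$ into
at most $2k+2$ blocks $R$.
Upon collecting the overestimated and the underestimated blocks separately, we
get
\begin{equation}\label{eq:blocks}
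 \sum_R\bigl|\widehat C(R)-C(R)\bigr|\leq\eta\,.
\end{equation}
It remains to bound the change caused by averaging the true values $C(J_j)$
within each run.
For a run inside $B$, let $a_R$ be the smaller of $1$ and the oscillation of
$\log W_D$ on $R$.
For the other runs, let $a_R=1$.
Each $C(J_j)$ is at least $1-a_R$ times the average over its run, so the
absolute changes in a run sum to at most $2a_RC(R)$.

Every run has $\widehat C(R)\leq1/k$, and at most two runs meet $B$ without
being contained in it.
The variation bound of Sec.~\ref{sec:good} and Eq.~\eqref{eq:blocks} then give
\begin{equation}
 \sum_{\text{runs meeting }B}a_RC(R)\leq\eta+\frac{V+2}{k}\leq2\eta\,.
\end{equation}
The runs that miss $B$ have total credibility at most $2\eta$.
Averaging therefore contributes at most $8\eta$.
Together with Eq.~\eqref{eq:blocks}, this proves Eq.~\eqref{eq:hist}.

\section{Prior moments}\label{app:mom}
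We show that the first $\ell$ moments of the properties (a)--(e) can be found to
$p$ bits in time polynomial in $d$, $\ell$, and $p$.
The random-matrix identities are standard; see Refs.~\cite{Giraud,HuangWei,Laha}
for moments of the purity, the entropy, and the fidelity.
What we need in addition is control of the cost at high order.

Let $X$ be a positive $d\times d$ matrix with density $\propto\e^{-\tr X}$.
Its trace $T$ has the density $\propto T^{d^2-1}\e^{-T}$ and is independent of
$\rho=X/T$, which has the distribution $\mu$ \cite{ZS}.

For (a) and (b), we use
\begin{equation}
 \E\exp\Bigl(T\sum_iz_i\ex{O_i}\Bigr)=\det\Bigl(\id-\sum_iz_iO_i\Bigr)^{-d}\,.
\end{equation}
The Taylor coefficients of total degree $j$, divided by
$\E\,T^j=(d^2+j-1)!/(d^2-1)!$, give the joint moments of the $\ex{O_i}$ up to
known factorials.
At most $(2\ell+1)^r$ coefficients are needed.

For (c)--(e), let $Y$ be either $X$ or $\sqrt\sigma X\sqrt\sigma$, where for now
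$\sigma$ has distinct positive eigenvalues $\sigma_a$.
The eigenvalues $y_i$ of $Y$ have a joint density proportional to
$\det[y_i^{b-1}]\det[w_a(y_i)]$, with $w_a(y)=y^{a-1}\e^{-y}$ in the first case
and $w_a(y)=\e^{-y/\sigma_a}$ in the second \cite{James}.
Andr\'eief's identity \cite{Forrester}, applied to power series truncated after
$z^\ell$, gives
\begin{equation}\label{eq:And}
 \sum_j\frac{z^j}{j!}\,\E\bigl[\tr{g(Y)}^j\bigr]=\frac{\det\Xi(z)}{\det\Xi(0)}\,,
 \qquad
 \Xi_{ab}(z)=\sum_j\frac{z^j}{j!}\int_0^\infty\D y\,w_a(y)\,y^{b-1}g(y)^j\,.
\end{equation}

For the purity, take $Y=X$ and $g(y)=y^2$.
The integrals are factorials, and $\tr{X^2}=T^2\tr{\rho^2}$, so we only have to
divide the $j$th moment by $\E\,T^{2j}$.

For the entropy, take $Y=X$ and $g(y)=y\log y$.
Since $\tr{X\log X}=T(\log T-H)$,
\begin{equation}\label{eq:tri}
 \E\bigl[\tr{X\log X}^j\bigr]
 =\sum_{i=0}^j(-1)^i\binom ji\,\E\bigl[T^j(\log T)^{j-i}\bigr]\,\E\bigl[H^i\bigr]\,.
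\end{equation}
This is a triangular system for the moments of $H$, with diagonal entries of
modulus $\E\,T^j\geq1$.
All integrals are derivatives of Euler's gamma function at positive integers.
They follow from the Taylor series of its logarithm, whose coefficients involve
only finite sums, Euler's constant, and zeta values, and are computable in
polynomial time \cite{BZ}.

For the fidelity, take $Y=\sqrt\sigma X\sqrt\sigma$ and $g(y)=\sqrt y$, so that
$\tr{\sqrt Y}=\sqrt T\phi$.
The integrals are $(b-1+\frac j2)!\,\sigma_a^{b+j/2}$, and
$|\det\Xi(0)|\geq\prod_a\sigma_a\prod_{a<a'}|\sigma_a-\sigma_{a'}|$.
For a general target, replace the eigenvalues by distinct positive multiples
$\sigma'_a$ of $2^{-p'}$, each within $O(d\,2^{-p'})$ of $\sigma_a$.
They need not sum to one.
The fidelity changes by at most
\begin{equation}
 \|\sqrt\sigma-\sqrt{\sigma'}\|_2
 \leq\Bigl(\sum_a|\sigma_a-\sigma_a'|\Bigr)^{1/2}=O(d\,2^{-p'/2})\,,
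\end{equation}
so that $p'=O(p+\log(d\ell))$ suffices, and $|\det\Xi(0)|\geq2^{-p'd^2}$.

Finally, we account for the precision.
Determinants of truncated power series take polynomially many operations
without division \cite{Berkowitz}.
Each coefficient of $\det\Xi(z)$ is a sum of at most $d!(\ell+1)^d$ products of
$d$ input numbers.
All inputs, the reciprocals of all denominators, and the entries of the inverse
of the system \eqref{eq:tri} are bounded by $2^{\mathrm{poly}(d,\ell,p)}$.
Errors in the inputs are therefore amplified by at most a factor of this form.
We round the inputs to polynomially many bits and use exact rational arithmetic
from there on.

\section{Proof of Theorem \ref{th:hard}}\label{app:hard}
We use the following theorem of H\aa stad and Zuckerman \cite{HZ}.
For every fixed $\theta>0$, it is NP-hard to distinguish graphs on $v$ vertices
that have an independent set of size $k=\lceil v^{1-\theta}\rceil$ from graphs
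whose independent sets all have size at most $v^\theta$.
We fix an integer $q>3/\beta$, take $\theta=1/(2q)$, and assume that $v$ is
large.

\subsection{The measurement and the data}
Let $d=4v$.
The basis consists of kets $\ket i$ and $\ket{i'}$ for each vertex $i$, and of
$2v$ further kets that span the range of a projector $Q$.
Define $b\leq1/k$ by $kb+(v-k)b/v=1$.
We introduce at most $v^2$ observables $A$ of norm at most one:
\begin{align}
 &\ket i\bra j+\ket j\bra i\quad\text{and}\quad
  \mathrm{i}\ket i\bra j-\mathrm{i}\ket j\bra i&&\text{for each edge }ij\,,\\
 &\ket{i'}\bra{i'}+\frac1v\bigl(\ket i\bra i-b\id\bigr)&&
  \text{for each vertex }i\,.
\end{align}
The POM is a mixture of the two-outcome measurements $\{\frac12(\id\pm A)\}$ and
$\{Q,\id-Q\}$, and of $O(d^2)$ others, with any positive weights, that make it
complete.
With $u=d^{10}$, the data consist of $u$ clicks for each outcome
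$\frac12(\id\pm A)$ and $2u$ clicks for $\id-Q$.
Then $N\leq d^{12}$ and
\begin{equation}\label{eq:Lhard}
 L(D|\rho)=\Lmax\,\bigl(1-\ex Q\bigr)^{2u}\prod_A\bigl(1-\ex A^2\bigr)^u\,.
\end{equation}
The prefactor is indeed the maximum.
It is attained by the diagonal state with weight $b$ on $\ket i$ for any $k$
vertices, and weight $b/v$ on $\ket{i'}$ for the others.

\subsection{Graphs with only small independent sets}
Suppose that $\ex Q$ and all $|\ex A|$ are at most $v^{-3}$.
We show that $\gamma<\beta$ by a Ramsey argument of a kind known from work on
the Lov\'asz theta function \cite{AK}.
The assumption gives $|\rho_{ij}|\leq v^{-3}$ on edges, and
$\rho_{ii}+v\rho_{i'i'}\leq b+v^{-2}\leq2/k$ for each vertex.
Let $\lambda$ be the largest eigenvalue of $\rho$, with unit eigenvector
$\ket\chi$, so that $\rho\geq\lambda\ket\chi\bra\chi$.
Consider the vertex set
\begin{equation}
 U=\bigl\{i:\ \rho_{ii}\geq v^{-2}\ \text{and}\
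   \lambda|\chi_i|^2\geq2\rho_{ii}/q\bigr\}\,.
\end{equation}
If $U$ contained a clique of $q$ vertices, the ket
$\ket x=\sum_i\rho_{ii}^{-1/2}(\chi_i/|\chi_i|)\ket i$, summed over the clique,
would satisfy
\begin{equation}
 2q\leq\lambda|\langle x|\chi\rangle|^2\leq\bra x\rho\ket x\leq q+q^2/v\,,
\end{equation}
which is impossible for $v>q$.
So $U$ contains neither a $q$-clique nor an independent set of more than
$v^\theta$ vertices.
The Erd\H{o}s--Szekeres bound \cite{ES} gives $|U|\leq(v^\theta+1)^{q-1}$, and
hence $|U|/k=O(v^{-1/2})$.

We now add up the squared components of $\sqrt\lambda\ket\chi$.
In turn, we take the vertices in $U$, those with $\rho_{ii}<v^{-2}$, the
remaining vertices, the primed kets, and the range of $Q$:
\begin{equation}
 \lambda\leq\frac{2|U|}{k}+\frac1v+\frac2q+\frac2k+\frac1{v^3}
 \leq\frac3q<\beta\,.
\end{equation}
Since $\gamma\leq\tr{\rho^2}\leq\lambda$, the claim follows.
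Every state with $\gamma\geq\beta$ thus violates the assumption, and
Eq.~\eqref{eq:Lhard} gives
$L(D|\rho)\leq\Lmax\e^{-u/v^6}\leq\Lmax\e^{-d^4}$ for it.
By Eq.~\eqref{eq:Z}, $Z\geq\Lmax\e^{-O(d^2\log d)}$.
This is the low case.

\subsection{Graphs with a large independent set}
For an independent set $U$ of size $k$, the pure state
\begin{equation}
 \ket\psi=\sum_{i\in U}\sqrt b\,\ket i+\sum_{i\notin U}\sqrt{b/v}\,\ket{i'}
\end{equation}
has $\ex Q=0$ and $\ex A=0$ for all $A$.

We first bound $Z$ from below.
A state with $\gamma\geq1-1/(8N)$ is within $1/(4N)$, in trace norm, of the
projector on its leading eigenvector $\ket\chi$.
On each iso-$\Gamma$ surface, $\ket\chi$ is uniformly distributed by unitary
invariance.
Hence $1-|\langle\chi|\psi\rangle|^2\leq(8N)^{-2}$ has probability
$(8N)^{-2(d-1)}$.
In this event $\|\rho-\ket\psi\bra\psi\|_1\leq1/(2N)$, and
Eq.~\eqref{eq:Lhard} gives $L(D|\rho)\geq(1-\frac1{2N})^N\Lmax\geq\frac12\Lmax$.
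Integrating over these $\Gamma$ values yields
\begin{equation}\label{eq:Zhigh}
 Z\geq\tfrac12(8N)^{-(2d-1)}\Lmax=d^{-O(d)}\Lmax\,.
\end{equation}

Next we bound $L(D|\Gamma)$ from above.
For $\Gamma\leq1/(4d)$, the Cauchy--Schwarz inequality gives
$|\ex Q-\frac12|\leq\|Q-\frac12\id\|_2\,\|\rho-\id/d\|_2\leq\frac14$, so that
$L(D|\Gamma)\leq(\frac34)^{2u}\Lmax$.

For $1/(4d)\leq\Gamma\leq1-\beta$ we use Eq.~\eqref{eq:FL}.
Under $\mu$, the quantity $1-\ex Q$ has the beta distribution with both
parameters equal to $a=d^2/2$.
Therefore
\begin{equation}
 \frac{L(D)}{\Lmax}\leq\int\D\mu\,\bigl(1-\ex Q\bigr)^{2u}
 =\prod_{i=0}^{a-1}\frac{a+i}{a+2u+i}\leq\Bigl(\frac au\Bigr)^a\leq d^{-4d^2}\,.
\end{equation}
Shrinking $\cR_0$ toward a pure state by the factor $s=\beta/4$ yields only
states with $\tr{\rho^2}\geq(1-s)^2$, and thus with $\gamma>1-\beta$.
This shows that $1-P_0(\Gamma)\geq(\beta/4)^m$.
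Lemma~\ref{lem:convex} now gives $W_D(\Gamma)\leq4dM$ and
$W_0(\Gamma)\geq P_0(\Gamma)[1-P_0(\Gamma)]\geq(\beta/16d)^m$.
Hence
\begin{equation}
 L(D|\Gamma)\leq4dM\Bigl(\frac{16d}{\beta}\Bigr)^{m}d^{-4d^2}\Lmax
 \leq d^{-2d^2}\Lmax
\end{equation}
for large $d$.
Comparison of both upper bounds with Eq.~\eqref{eq:Zhigh} shows that this is the
high case, and the proof is complete.

\end{document}
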